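\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hopf}{Hopf}

\title{\normalsize\textbf{HOPF INVARIANTS AND THE GAUNIYAL-TURCHIN FORMULAS FOR $(4k-1)$-DIMENSIONAL KNOTS AND LINKS IN $\bbR^{6k}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the formula of Gauniyal and Turchin that recovers the Haefliger invariant of a knot $\bbR^{4k-1}\hookrightarrow\bbR^{6k}$ from an immersed projection. The two double point terms of the formula add up to a multiple of a single Hopf invariant, that of the knot pushed slightly upward into its own complement. This removes the need for the compression theorem, for an analysis of Ekholm's invariant under moves, and for knots lying in a hyperplane. The same computation of Hopf invariants proves their formulas for links with two and three components.
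\end{abstract}

\section{Introduction}\label{s:intro}

A \textit{long knot} is an embedding $\bbR^{4k-1}\hookrightarrow\bbR^{6k}$ that differs from the standard inclusion $\mathcal U$ only on a compact set. Isotopy classes of long knots form a group under concatenation, the same as the group of knotted $(4k-1)$-spheres in $\bbR^{6k}$. Haefliger proved that this group is infinite cyclic, generated by the \textit{trefoil} $\mathcal T$, the connected sum of the three Borromean spheres; see \cite{H1} and \cite[\S5.16, Corollary~8.14]{H2}. The \textit{Haefliger invariant} $\mathcal H$ is the isomorphism onto $\bbZ$ with $\mathcal H(\mathcal T)=1$.

Gauniyal and Turchin \cite{GT} found an analogue for $\mathcal H$ of the Gauss diagram formulas of classical knot theory \cite{PV,GPV}. If the projection $f$ of a long knot $F$ to $\bbR^{6k-1}$ is a generic immersion, then
$$\mathcal H(F)=\frac12 lk(L^+,L^-)+\frac16E(f)+\frac13\Omega_{S^{2k}}(f).$$
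Here $L^+$ and $L^-$ are the sets of overcrossings and undercrossings, $E$ is Ekholm's linking invariant, and $\Omega_{S^{2k}}$ is the rational Smale invariant. Their proof follows the first two terms through the moves of a regular homotopy, in local coordinates. It then applies the compression theorem, with and without parameters, to obtain an invariant of knots with a normal field. The last coefficient is found from Haefliger's theorem that a multiple of $\mathcal T$ fits into $\bbR^{6k-1}$, together with their results on two-component links and braids.

We use none of these steps. A knot $F$ with a normal field $\nu$ has two evident isotopy invariants. One is the Smale invariant $\Omega(F,\nu)$. The other is the Hopf invariant $h(F,\nu)$ of the push-off of $F$ along $\nu$, viewed as a map to the complement of $F$, which is a homotopy $2k$-sphere. The formula is the combination of two identities, in which $e$ is the vertical field:
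\begin{equation}\label{eq:two}
h(F,e)=-3\,lk(L^+,L^-)-E(f),\qquad\qquad 6\mathcal H(F)=2\Omega(F,\nu)-h(F,\nu).
\end{equation}
The first is read off a single diagram, and it is the main new point. The second only has to be checked on $\mathcal U$ and $\mathcal T$. Besides the theorem of Haefliger that defines $\mathcal H$, we use only general position and textbook homotopy theory of spheres and Stiefel manifolds.

Several ingredients come from earlier work. Push-offs appear in \cite[\S4.2]{GT}, where a link invariant is evaluated on the push-offs of $\mathcal U$ and $\mathcal T$; the second identity in \eqref{eq:two} is implicit in those values once that invariant is recognized as a Hopf invariant. Takase \cite{T1,T2} expressed $\mathcal H$ through the Hopf invariant of a push-off and a Seifert surface. For $k=1$ the second identity also follows, up to sign conventions, by eliminating the signature from the formulas in \cite[\S3]{T2}. Our expression \eqref{eq:mu} is modelled on the Gauss diagram formula for Milnor's triple linking number \cite{PV,P}, and Proposition~\ref{hopf} is a diagrammatic form of Steenrod's functional cup product \cite{St}. The diagram of the Borromean link is Sakai's \cite[\S3]{Sa}. For $k=1$, Pint\'er and Terpai \cite{PT} compare the different shifts of a double curve by direct linking arguments, related to the one in Lemma~\ref{push}.

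\medskip

\textbf{Outline of the paper:} Section~\ref{s:double} computes the Hopf invariant of a sphere in a knot complement from a projection. Section~\ref{s:links} deduces the two link formulas of \cite{GT}. Section~\ref{s:knots}, which does not depend on Section~\ref{s:links}, proves the formula for $\mathcal H$ (Theorem~\ref{knot}).

\medskip

\textbf{Notation:} All maps are smooth, $\ell\geq2$ and $n=2\ell-1$. The last basis vector $e$ of $\bbR^{3\ell}$ is called vertical, and $p:\bbR^{3\ell}\to\bbR^{3\ell-1}$ is the projection along it. A map of a sphere and its source are denoted by the same letter. The number $\eps>0$ is always sufficiently small.

\medskip

\textbf{Orientation, linking and intersection conventions:} These are as in \cite{GT}. Boundaries are oriented with the outward normal first, and $lk(A,\partial K)=A\cdot K$. Thus $lk$ is symmetric on odd-dimensional cycles. A basis $\vec u$ of a transverse intersection $M\cap N$ is positive if $(\vec u,\vec v,\vec w)$ is positive in the ambient space whenever $(\vec u,\vec v)$ and $(\vec u,\vec w)$ are positive in $M$ and $N$. The rule extends to transverse maps by taking fibre products. If $g$ and $N$ both have even codimension $\ell$, it gives
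\begin{equation}\label{eq:proj}
g^{-1}(N)\cdot K=N\cdot g(K)\qquad\text{for an $\ell$-chain $K$ in the source of $g$.}
\end{equation}
The Hopf invariant $\Hopf(\gamma)$ of $\gamma:S^n\to S^\ell$ is the linking number of two regular fibres. It does not depend on the orientation of $S^\ell$. For even $\ell$ it is a homomorphism $\pi_nS^\ell\to\bbZ$ with finite kernel, and it takes the value $2$ on the Whitehead square $[id,id]$.

\section{Double points and the Hopf invariant}\label{s:double}

Let $X,Y:S^n\to\bbR^{3\ell}$ have disjoint images and transverse projections. The pairs $(x,y)$ such that $X(x)$ lies directly above $Y(y)$ form a closed $(\ell-1)$-manifold, which we orient as $pX\cap pY$. Its image in the sphere $X$ is a cycle $L^+_{XY}$. Replacing ``above'' by ``below'' defines $L^-_{XY}$.

Now let $\ell$ be even, and let $X$ be an embedding with generic projection. The same definition, with $x\neq y$, gives the sets of overcrossings and undercrossings of $X$, with the \textit{Ekholm orientation}. Their closures $L^\pm_{XX}$ are compact manifolds with common boundary the $(\ell-2)$-manifold $\Sigma$ of singular (Whitney umbrella) points of $pX$, see \cite[Theorem~4.7.6]{W}. Exchanging the two sheets preserves the orientation and fixes $\Sigma$, so $L^+_{XX}-L^-_{XX}$ is a cycle.

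\subsection{Counting triple points}

Consider three maps $X,Y,Z:S^n\to\bbR^{3\ell}$ with pairwise disjoint images, whose projections are pairwise transverse and have no common point. Set
\begin{equation}\label{eq:mu}
\mu^\pm(X,Y,Z)=lk_X(L^\pm_{XY},L^\pm_{XZ})-lk_Y(L^\pm_{YZ},L^\mp_{YX})-lk_Z(L^\mp_{ZX},L^\pm_{ZY}).
\end{equation}
For even $\ell$ we also allow $Y=X$ to be an embedding with generic projection. We then require that $Z$ miss $X$, and that $pZ$ be transverse to $pX$ and miss $pX(L^\pm_{XX})$. The first two terms are combined into one:
\begin{equation}\label{eq:mu2}
\mu^\pm(X,X,Z)=lk_X(L^\pm_{XX}-L^\mp_{XX},L^\pm_{XZ})-lk_Z(L^+_{ZX},L^-_{ZX}).
\end{equation}

\begin{lemma}\label{triple}
The numbers \eqref{eq:mu} are unchanged by homotopies that keep the three images pairwise disjoint. The numbers \eqref{eq:mu2} are unchanged by homotopies of $Z$ in the complement of $X$.
\end{lemma}

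\begin{proof}
Put the homotopy in general position relative to its ends. A \textit{triple point} is a zero of the map
$$\Psi=(pX_t-pY_t,\ pX_t-pZ_t):[0,1]\times X\times Y\times Z\to\bbR^{3\ell-1}\times\bbR^{3\ell-1}.$$
Both sides have dimension $6\ell-2$, so there are finitely many triple points. We count them with the sign of the Jacobian.

For $\alpha,\beta\in\{+,-\}$, the cycles $L^\alpha_{XY}$ and $L^\beta_{XZ}$ sweep out two $\ell$-chains in $[0,1]\times X$. Up to a fixed sign, the intersection number of these chains is the change of $lk_X(L^\alpha_{XY},L^\beta_{XZ})$. The chains are cut out, and oriented, by the two components of $\Psi$. So the change is $c$ times the number of triple points whose heights satisfy the conditions $\alpha$ and $\beta$, where $c=\pm1$ depends only on $\ell$.

Permuting $X,Y,Z$ cyclically alters $\Psi$ by a cyclic permutation of three factors of the source and by a linear map of order three of the target. Both preserve orientation. Hence the same rule, with the same signs, applies to the other two terms of \eqref{eq:mu}. Writing $>$ for ``above'', we find that $\mu^+$ changes by
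$$c\,\Big(\#\{X>Y,\ X>Z\}-\#\{X>Y>Z\}-\#\{X>Z>Y\}\Big)=0.$$
For $\mu^-$, reverse all inequalities.

In the case $Y=X$, the homotopy of $pZ$ misses $pX(\Sigma)$, because $2\ell+(\ell-2)<3\ell-1$. So the zeros $(t,x,y,z)$ of $\Psi$ with $x\neq y$ are again finite in number, and the same count applies to them.
\end{proof}

\subsection{The Hopf invariant in a knot complement}

Let $\ell$ be even and let $X:S^n\hookrightarrow\bbR^{3\ell}$ be an embedding. The complement $S^{3\ell}\setminus X$ is simply connected, so by Alexander duality the inclusion of a meridian $S^\ell$ is a homotopy equivalence. Generic homotopies of $S^n$ miss the point at infinity. Therefore any map $Z:S^n\to\bbR^{3\ell}\setminus X$ is homotopic to a map $\gamma$ into a meridian, unique up to homotopy. We set
$$h(X,Z)=\Hopf(\gamma).$$
This is the Hopf invariant of the classical linking coefficient. It is invariant under ambient isotopy.

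\begin{example}\label{graph}
Let $X$ be a convex hypersurface in $\bbR^{2\ell}\subset\bbR^{3\ell}$. The standard normal framing identifies the boundary of its tubular neighborhood with $S^n\times S^\ell$, and $S^n\times\{e\}$ bounds a ball in the complement of $X$. So if $Z\subset S^n\times S^\ell$ is the graph of $\gamma:S^n\to S^\ell$, then $h(X,Z)=\Hopf(\gamma)$.
\end{example}

\begin{proposition}\label{hopf}
Whenever \eqref{eq:mu2} is defined, $h(X,Z)=\mu^+(X,X,Z)=\mu^-(X,X,Z)$.
\end{proposition}

\begin{proof}
Choose $x_0\in X$ outside $L^\pm_{XX}$, and let $N\subset\bbR^{3\ell-1}$ be the normal $\ell$-plane of $pX$ at $x_0$. A small sphere about $X(x_0)$ parallel to $N\oplus\bbR e$ is a meridian. By Lemma~\ref{triple} we may assume that $Z$ is a map $\gamma$ into this sphere, having the two poles as regular values.

The cycles $L^\pm_{XZ}$ are then supported at the single point $x_0$, so the first term of \eqref{eq:mu2} vanishes. The cycles $L^\pm_{ZX}$ are the fibres of $\gamma$ over the poles, oriented through the projection of the meridian to $N$. This projection preserves orientation at one pole and reverses it at the other. Hence $-lk_Z(L^+_{ZX},L^-_{ZX})=\Hopf(\gamma)$.
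\end{proof}

\begin{example}\label{borromean}\textbf{The Borromean link:}
Write points of $\bbR^{3\ell}$ as $(x,y,z)\in(\bbR^\ell)^3$. Let
$$X=\partial\{(0,y,z):|y|\leq3,\ |z|\leq1\},$$
with corners rounded symmetrically. The map $(x,y,z)\mapsto(z,x,y)$ carries $X$ to a sphere $Y$, and $Y$ to a sphere $Z$; we orient the three spheres compatibly with it. They form the Borromean link $\mathcal B$.

Put $\bar s=(s,s,s)$ for $s\in\bbR^\ell$. Comparing coordinates shows that $X$ meets $Y+\bar s$ or $Z+\bar s$ only when $|s|=1$, and that the intersections are then
$$P_s=\{(0,s,z):|z|=1\}\qquad\text{and}\qquad Q_s=\{(0,y,s):|y-s|=1\},$$
respectively. Let $s\neq t$ be unit vectors. In $X$, the sphere $Q_t$ bounds the disc $\{(0,y,t):|y-t|\leq1\}$, and $P_t$ bounds the disc consisting of the points with $y\in[1,3]\,t$. Intersecting with these discs gives
\begin{equation}\label{eq:PQ}
lk(P_s,P_t)=lk(Q_s,Q_t)=0,\qquad
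lk(P_s,Q_t)=\begin{cases}\pm1,&|s-t|<1,\\0,&|s-t|>1,\end{cases}
\end{equation}
and the last formula also holds for $s=t$.

Fix a unit vector $a$ and take $\bar a$ as the vertical direction. Each component is embedded by $p$, the projections are transverse, and $L^\pm_{XY}=P_{\pm a}$, $L^\pm_{XZ}=Q_{\pm a}$. By \eqref{eq:PQ}, \textit{no overcrossing links an undercrossing}. The map $-id$ preserves each oriented component and exchanges overcrossings with undercrossings. Together with the cyclic symmetry, this shows that the six numbers
\begin{equation}\label{eq:six}
lk_X(L^\pm_{XY},L^\pm_{XZ}),\qquad lk_Y(L^\pm_{YZ},L^\pm_{YX}),\qquad lk_Z(L^\pm_{ZX},L^\pm_{ZY})
\end{equation}
are equal. Reversing all three components changes their sign. As in \cite[Example~3.6]{GT}, we orient $\mathcal B$, and with it $\mathcal T$, so that they equal $-1$.
\end{example}

\section{Link invariants}\label{s:links}

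We use the same results of Haefliger \cite{H3} as \cite{GT} does. Links $\sqcup_m S^{2\ell-1}\hookrightarrow\bbR^{3\ell}$ form a finitely generated abelian group under componentwise connected sum, and joining two components by a tube is a homomorphism. The \textit{Brunnian subgroup} consists of the links all of whose proper sublinks are trivial. It is infinite cyclic for $m=3$ \cite[Theorem~9.4]{H3}, and has rank two for $m=2$ and even $\ell$ \cite[Corollary~10.3]{H3}. Since adding a distant unknot is a section of forgetting a component, the links with a distant unknotted component generate a complementary subgroup. We call it the \textit{split summand}.

The numbers \eqref{eq:mu} and \eqref{eq:mu2} are additive, because two links with disjoint projections can be joined by thin tubes without creating double points. They vanish on the split summand, because each term vanishes when one component has no crossings with the others.

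\subsection{Three components}

\begin{thm}[{\cite[Theorem~3.4]{GT}}]\label{three}
For $\ell\geq2$ and a link $X\sqcup Y\sqcup Z$ in $\bbR^{3\ell}$ with generic projection, let
\begin{multline*}
\mathcal V=\frac12lk_X(L^+_{XY}+L^-_{XY},L^+_{XZ}+L^-_{XZ})\\
-\frac12\sum_\pm\Big[lk_X(L^\pm_{XY},L^\mp_{XZ})+lk_Y(L^\pm_{YZ},L^\mp_{YX})+lk_Z(L^\pm_{ZX},L^\mp_{ZY})\Big].
\end{multline*}
Then $\mathcal V$ is a homomorphism from the group of links to $\bbZ$. It is zero on the split summand and an isomorphism on the Brunnian subgroup.
\end{thm}

\begin{proof}
Expanding the first term gives $\mathcal V=\frac12(\mu^++\mu^-)$. By Lemma~\ref{triple} and the remarks above, $\mu^+$ and $\mu^-$ are homomorphisms to $\bbZ$ that vanish on the split summand. Both equal $-1$ on $\mathcal B$ by Example~\ref{borromean}. So $\mathcal B$ generates the infinite cyclic Brunnian subgroup, and $\mathcal V=\mu^+=\mu^-$.
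\end{proof}

\subsection{Two components}

\begin{thm}[{\cite[Theorem~3.8]{GT}}]\label{twocomp}
For $\ell=2k$ and a link $X\sqcup Y$ in $\bbR^{6k}$ with generic projection, let
$$\mathcal W_1=\frac12lk_X(L^+_{XX}-L^-_{XX},L^+_{XY}-L^-_{XY})-lk_Y(L^+_{YX},L^-_{YX}),$$
and define $\mathcal W_2$ by exchanging $X$ and $Y$. Then $\mathcal W=(\mathcal W_1,\mathcal W_2)$ is a homomorphism from the group of links to $\bbQ^2$. It is zero on the split summand and a rational isomorphism on the Brunnian subgroup. Its image is $\{(a,b)\in\bbZ^2:a+b\in2\bbZ\}$ for $k=1,2,4$, and $2\bbZ\times2\bbZ$ otherwise.
\end{thm}

\begin{proof}
The number $\mathcal W_1$ is the average of $\mu^\pm(X,X,Y)$. By Proposition~\ref{hopf},
$$\mathcal W=\big(h(X,Y),\,h(Y,X)\big).$$
So $\mathcal W$ is an isotopy invariant, and hence a homomorphism to $\bbZ^2$ vanishing on the split summand. Joining the first two, or the last two, components of $\mathcal B$ gives Brunnian links $\mathcal B_1$ and $\mathcal B_2$. By Example~\ref{borromean}, $\mathcal W(\mathcal B_1)=(-2,0)$ and $\mathcal W(\mathcal B_2)=(0,-2)$. Thus these links form a rational basis of the Brunnian subgroup, and $\mathcal W$ is a rational isomorphism on it.

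For the parity we follow \cite{GT}, see also \cite[Theorem~2.1]{Sk}. The homomorphism $2\mathcal H(X\#Y)+\mathcal W_1+\mathcal W_2$ vanishes on $\mathcal B_1$ and $\mathcal B_2$, hence on all Brunnian links. So $\mathcal W_1+\mathcal W_2$ is always even. By Example~\ref{graph} and the definition of $h$, the values of $\mathcal W_1$ are exactly the Hopf invariants of maps $S^{4k-1}\to S^{2k}$. By Adams' theorem \cite{A}, an odd value occurs if and only if $k=1,2,4$.
\end{proof}

\section{Formula for the Haefliger invariant}\label{s:knots}

From now on $\ell=2k$.

\subsection{Invariants of the projection}

Let $F$ be a long knot whose projection $f=p\circ F$ is a generic immersion. Write $L^\pm=L^\pm_{FF}$, $L=L^++L^-$ and $D=f(L^+)=f(L^-)$.

Ekholm's invariant is defined as follows \cite{Ek1,Ek2}, \cite[\S4.1]{GT}. Take a nowhere zero normal field $v$ of $L$ in $\bbR^n$ such that each component of $L$, once shifted along $v$, has linking number zero with $L$. In particular the shifts $\widetilde L^\pm$ of $L^\pm$ satisfy
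\begin{equation}\label{eq:seifert}
lk(L,\widetilde L^+)=lk(L,\widetilde L^-)=0.
\end{equation}
Along $D$ we get two fields $v^\pm=df(v|_{L^\pm})$. If $\widetilde D$ is the shift of $D$ along $v^++v^-$, then
$$E(f)=lk(\widetilde D,f(\bbR^n)).$$

Let $V_{m,r}$ be the Stiefel manifold of $r$-frames in $\bbR^m$. Varying only the last vector of a frame gives a sphere $\iota:S^\ell\to V_{3\ell-1,n}$, which generates $\pi_\ell V_{3\ell-1,n}\approx\bbZ$. The class $[\iota,\iota]=\iota_*[id,id]$ is a basis of $\pi_nV_{3\ell-1,n}\otimes\bbQ$, and the rational Smale invariant is defined by
$$[df]=\Omega_{S^{2k}}(f)\cdot[\iota,\iota].$$

\subsection{The formula}

\begin{thm}[{\cite[Theorem~4.1]{GT}}]\label{knot}
Let $k\geq1$, and let $F:\bbR^{4k-1}\hookrightarrow\bbR^{6k}$ be a long knot whose projection $f$ to $\bbR^{6k-1}$ is a generic immersion. Then its Haefliger invariant is
$$\mathcal H(F)=\frac12lk(L^+,L^-)+\frac16E(f)+\frac13\Omega_{S^{2k}}(f).$$
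\end{thm}

By a \textit{normal field} on an arbitrary long knot $F$ we mean a nowhere tangent vector field $\nu$ that equals $e$ outside a compact set. We attach two isotopy invariants to the pair $(F,\nu)$.

First, close $F$ up to a sphere, by completing a large disc of $\bbR^n$ to a convex hypersurface in $\bbR^{2\ell}\subset\bbR^{3\ell-1}$, and extend $\nu$ by $e$. This changes neither $L^\pm$ nor $E$, and we keep the letter $F$ for the closed knot. Set
$$h(F,\nu)=h(F,F+\eps\nu).$$

Second, appending $e$ to a frame identifies $V_{3\ell-1,n}$ with a fibre of $V_{3\ell,n+1}\to S^{3\ell-1}$. This inclusion is an isomorphism on $\pi_\ell$ and $\pi_n$, since $n+1<3\ell-1$. So we can define $\Omega(F,\nu)$, using the long knot, by
$$[(dF,\nu)]=\Omega(F,\nu)\cdot[\iota,\iota]\quad\text{in }\pi_nV_{3\ell,n+1}\otimes\bbQ.$$
If $f$ is an immersion, then $e$ is a normal field, and scaling the height to zero deforms $(dF,e)$ to $(df,e)$. Therefore
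\begin{equation}\label{eq:smale}
\Omega(F,e)=\Omega_{S^{2k}}(f).
\end{equation}

Now let $f$ be a generic immersion. To compute $h(F,e)$, we move the push-off sideways. Take a section $u$ of the normal bundle of $f$, transverse to the zero section, whose zero set $O$ misses $L$. Let $f'$ be the shift of $f$ by $\eps u$ in an immersed tubular neighborhood, and let $F'$ have projection $f'$ and the same height as $F+\eps e$. Scaling $u$ to zero deforms $F'$ to $F+\eps e$ in the complement of $F$.

The map $f'$ is transverse to $f$, and it misses $D$ because $u\neq0$ on $L$. There are two kinds of crossings between $F'$ and $F$. A sheet crosses its own shift along $O$, and there $F'$ is on top. All other crossings are small displacements of those of $F$, with the same orientations. So up to a small isotopy, and with $O$ suitably oriented,
$$L^+_{F'F}=L^++O,\qquad L^-_{F'F}=L^-,$$
while $L^+_{FF'}$ is a parallel copy of $L^+$. Proposition~\ref{hopf} gives
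\begin{equation}\label{eq:shift}
h(F,e)=lk(L^+-L^-,L^+_{FF'})-lk(L^+,L^-)-lk(O,L^-).
\end{equation}
We apply this formula twice, with different choices of $u$.

\begin{example}\label{trefoil}\textbf{The Haefliger trefoil:}
We show that $\Omega(\mathcal T,e)=0$ and $h(\mathcal T,e)=-6$. Place the link $\mathcal B$ of Example~\ref{borromean} so that $\bar a$ is vertical and $p\mathcal B$ is far from $\mathcal U$. The spheres $X,Y,Z$ bound flat $2\ell$-balls and $\mathcal U$ bounds a horizontal half-space, each of them embedded by $p$. Join these four pieces by three thin $1$-handles, also embedded by $p$, without creating new double points of the boundary. The boundary of the result is $\mathcal T=X\#Y\#Z\#\,\mathcal U$. Its projection bounds an immersed half-space, and shrinking the balls and handles is a compactly supported regular homotopy from $p\mathcal T$ to $\mathcal U$. Hence $\Omega(\mathcal T,e)=0$, and $\mathcal T$ is regularly homotopic to $\mathcal U$.

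Choose a unit vector $b\perp a$. The constant field $\bar b$ is nowhere tangent to $pX$, $pY$ or $pZ$. Let $u=\bar b$ on these spheres away from the handles, and extend $u$ generically. The cycle $L^-$ bounds in the region where $u=\bar b$, so $lk(O,L^-)=0$. Also $lk(L^+,L^-)=0$ by Example~\ref{borromean}. The part of $L^+_{FF'}$ in $X$ is $P_s+Q_s$, where $s$ is the unit vector near $a$ on the line $\eps b+\bbR a$. By \eqref{eq:PQ} and \eqref{eq:six}, its contribution to \eqref{eq:shift} is
$$lk(P_a+Q_a-P_{-a}-Q_{-a},\,P_s+Q_s)=lk(P_a,Q_s)+lk(Q_a,P_s)=-2.$$
By symmetry $Y$ and $Z$ contribute the same, and cycles in different summands do not link. Thus $h(\mathcal T,e)=-6$.
\end{example}

\begin{lemma}\label{push}
If $f=p\circ F$ is a generic immersion, then $h(F,e)=-3\,lk(L^+,L^-)-E(f)$.
\end{lemma}

\begin{proof}
View the normal bundles $N^\pm$ of $L^\pm\subset S^n$ as bundles over $D$. Identify a neighborhood of $D$ with a neighborhood of the zero section of $N^+\oplus N^-$, so that the two sheets of $f$ become the two summands and $v^\pm$ is a section of $N^\pm$. Choose $u$, and the tubular neighborhood of $f$, so that near $D$ \textit{each sheet is translated along the Ekholm field of the other sheet}:
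$$f'(\xi)=\xi+\eps v^\mp\qquad\text{for }\xi\in N^\pm.$$
The point $f'(\xi)$ lies on a sheet of $f$ only for $\xi=0$, and it is then the point $\eps v^\mp$ of $N^\mp$. Moreover, $f'(\eps v^-)=\eps(v^++v^-)$. So we have the exact equalities
$$L^+_{FF'}=\widetilde L^+,\qquad (f')^{-1}\big(f(S^n)\big)=L+O,\qquad f'(\widetilde L^-)=\widetilde D.$$
By the first of them and \eqref{eq:seifert}, the first term of \eqref{eq:shift} is
$$lk(L-2L^-,\widetilde L^+)=-2\,lk(L^+,L^-).$$
For the last term, take a generic $\ell$-chain $K$ in $S^n$ with $\partial K=\widetilde L^-$. Then $\partial f'(K)=\widetilde D$, so \eqref{eq:proj} and \eqref{eq:seifert} give
$$E(f)=f(S^n)\cdot f'(K)=(L+O)\cdot K=lk(L+O,\widetilde L^-)=lk(O,L^-).$$
Substituting both values in \eqref{eq:shift} proves the lemma.
\end{proof}

\begin{lemma}\label{normal}
For every long knot $F$ with a normal field $\nu$, we have $6\mathcal H(F)=2\Omega(F,\nu)-h(F,\nu)$.
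\end{lemma}

\begin{proof}
The isotopy invariant $J=2\Omega-h$ is additive under concatenation of pairs. This is clear for $\Omega$. For $h$, apply Proposition~\ref{hopf} to the projection along the basis vector $e_{3\ell-1}$. Outside two disjoint balls that carry the summands, the link $F\sqcup(F+\eps\nu)$ lies in $\bbR^{2\ell}\oplus\bbR e$, which this projection fixes. So after a small perturbation the crossings are those of the two summands. They lie in disjoint balls, and the linking numbers add.

Next, $J(F,\nu)=0$ if $F$ is trivial. Indeed, we may assume that $F=\mathcal U$ and that $\nu$ is a map $\gamma$ to the unit normal sphere $S^\ell$. By Example~\ref{graph}, $h(\mathcal U,\nu)=\Hopf(\gamma)$. The map $(d\,\mathcal U,\nu)$ is $\gamma$ followed by the sphere obtained by varying the last vector of a frame. That sphere generates $\pi_\ell V_{3\ell,n+1}$, so it is $\pm\iota$, and its Whitehead square is $[\iota,\iota]$. Since $\gamma=\frac12\Hopf(\gamma)[id,id]$ rationally, we get $2\Omega(\mathcal U,\nu)=\Hopf(\gamma)$.

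The generator $\mathcal T$ is regularly homotopic to $\mathcal U$. Hence so is every long knot, and every long knot carries a normal field. If $G$ is inverse to $F$ and $\nu'$ is a normal field on $G$, then $J(F,\nu)=-J(G,\nu')$. Thus $J$ does not depend on $\nu$, and it is a homomorphism on the group of knots. By Example~\ref{trefoil} its value on $\mathcal T$ is $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{knot}]
Apply Lemma~\ref{normal} with $\nu=e$, and then \eqref{eq:smale} and Lemma~\ref{push}:
\[6\mathcal H(F)=2\Omega(F,e)-h(F,e)=2\Omega_{S^{2k}}(f)+3\,lk(L^+,L^-)+E(f).\qedhere\]
\end{proof}

\end{document}
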